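\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Hysteresis Critical Temperature of Long Cylindrical Pores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a long pore the vapor-liquid transition is rounded by domain walls. The disappearance of hysteresis has been attributed to the temperature $T_0$ at which these walls appear in equilibrium. We locate both temperatures rigorously for the kinetic Ising/lattice gas model in wide cylinders with neutral walls, in dimensions $d\ge3$ and throughout the region below bulk criticality. Let $F$ be the free energy of a domain wall in units of $k_BT$, $L$ the pore length and $t$ the duration of the sweep. While $T_0$ is given by $F\simeq\ln L$, hysteresis vanishes at $F\simeq\ln t$ for free ends and at $F\simeq\min\{\ln t,\frac12\ln(Lt)\}$ for periodic ends. There the coercive field drops from at least the order of the inverse diameter to a value exponentially small in the cross section. Thus the two temperatures are distinct, and the predicted decrease of the hysteresis critical temperature with $L$ either saturates or is absent.
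\end{abstract}

\maketitle

Adsorption isotherms are a standard probe of porous materials, and their interpretation rests on an understanding of hysteresis \cite{gelb}. The hysteresis loop closes at a temperature $T_h$ below the apparent critical temperature of the confined fluid \cite{mori}. Since a pore is quasi-one-dimensional, its equilibrium transition is rounded by domain walls \cite{pf}, an effect that is under rigorous control at very low temperatures \cite{bi}. From simulations and a phenomenological theory, Wilms et al.\ \cite{wilms} concluded that a pore of length $L$ and diameter $D$ breaks up into domains at a temperature $T_0(L,D)$ that falls like $1/\ln L$, and that hysteresis disappears at this same temperature. They predicted that $T_h$ decreases with $L$. Their subsequent study includes three-dimensional Ising cylinders \cite{winkler}.

However, hysteresis also involves the time of observation and the ends of the pore \cite{cohan}, and simulations of finite and of periodic pores show opposite trends with $L$ \cite{sim}. Effective theories describe nucleation and growth in finite magnets \cite{rikvold}, reversal by diffusing interfaces \cite{brendel}, and nucleation at the ends of wires \cite{maier}. The closest rigorous results concern planar squares in zero field \cite{mart,gg} and metastability in the bulk \cite{ds,ss,bgw}. They do not cover a three-dimensional pore long enough to contain domain walls. In the present Letter we determine $T_h$ for such pores, at all temperatures below the bulk critical temperature $T_c$, and show that it differs from $T_0$. The proofs adapt the restricted ensembles and the growth through overlapping boxes of Refs.~\cite{ds,ss}. The new ingredients are a criterion under which a single cross section acts as a frozen boundary, and a bound on relaxation times by ratios of partition functions.

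The pore consists of $L$ slices of $\mathbb Z^d$, $d\ge3$, stacked along a lattice axis. Each slice contains the $A$ sites at maximum-norm distance less than one from $D\Omega$, where $\Omega\subset\mathbb R^{d-1}$ is a ball or a box. Spins $\sigma_i=\pm1$ (liquid and vapor) have the weight $\exp(\beta\sum_{\langle ij\rangle}\sigma_i\sigma_j+H\sum_i\sigma_i)$, with $\beta=1/T$, and the side walls are free. Either the axis is periodic, or each end borders on a frozen slice whose spins all equal $+$, $-$ or $0$ (a free end). Every spin is updated by the heat bath rule at rate one. We write $M$ for the magnetization per spin, $M_s$ for its spontaneous value, and $\tau$ for the bulk tension of an interface normal to the axis, divided by $T$. The function $\tau(T)$ is positive and decreasing below $T_c$ \cite{lp}. We fix $T<T_c$ and let $D\to\infty$ with
\begin{equation}
A^{-1}\ln L\to\lambda,\qquad t=e^{\theta A},\qquad 0<\lambda,\theta<\infty .
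\end{equation}

Let $\kappa$ count the domain walls that must be created for the $+$ phase to enter. Thus $\kappa=0$ if an end is $+$, $\kappa=2$ if the axis is periodic or both ends are $-$, and $\kappa=1$ otherwise. Put
\begin{equation}
\Gamma_0=\min(\lambda,\tau),\quad \Gamma_1=\tau,\quad \Gamma_2=\max(\tau,2\tau-\lambda).
\end{equation}
We prove three statements. In the first two, the field may depend on time and all spins are initially $-$.

(A) \emph{If $\theta<\Gamma_\kappa$, then for every $\delta>0$ there is $h>0$ such that, for large $D$, any field $H\le h/D$ leaves $\langle M\rangle\le-M_s+\delta$ up to time $t$.}

(B) \emph{If $\theta>\Gamma_\kappa$, there is $\eta>0$ such that any field $H\ge e^{-\eta A}$, applied for a time $t$, produces $\langle M\rangle\ge M_s-o(1)$.}

(C) \emph{In equilibrium at $H=0$, with free or periodic ends, $\langle|M|\rangle\to M_s$ if $\lambda<\tau$, and $\langle|M|\rangle\to0$ if $\lambda>\tau$.}

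Suppose that $H$ is swept linearly from $-1$ to $1$ in the time $t$, and let $H_c$ be the field at which $\langle M\rangle$ reaches zero. By (A), $H_c\ge h/D$ if $\theta<\Gamma_\kappa$. If $\theta>\Gamma_\kappa$, we apply (B), with a slightly smaller $\theta$ and a small $\eta$, to the part of the sweep between $e^{-\eta A}$ and $2e^{-\eta A}$. This gives $H_c\le2e^{-\eta A}$. Hence the transitions occur where $F=\tau A$ crosses the values
\begin{equation}\label{main}
\begin{array}{lll}
T_0:& F\simeq\ln L,&\\[2pt]
T_h:& F\simeq\ln t &(\kappa=1),\\[2pt]
T_h:& F\simeq\min\{\ln t,\tfrac12\ln (Lt)\}\quad&(\kappa=2).
\end{array}
\end{equation}
For $\kappa=0$ the threshold is $F\simeq\ln t$ if $\lambda>\theta$, while $H_c$ is at most exponentially small at every $T<T_c$ if $\lambda<\theta$. The descending branch follows by exchanging $+$ and $-$. The first line of Eq.~(\ref{main}) confirms, to leading order, the estimate of $T_0$ in Refs.~\cite{wilms,winkler}. The thresholds for $T_h$ agree with it only if $\lambda=\theta$. For $\theta<\tau<\lambda$ a pore has many domains in equilibrium and yet shows hysteresis. For $\lambda<\tau<(\lambda+\theta)/2$ it has a single domain, but its loop is exponentially thin.

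We turn to the proofs. Fix a small $\varepsilon>0$. We write $X\lesssim Y$ if $X\le e^{C\varepsilon A}Y$ for large $D$, with $C$ independent of $\varepsilon$ and $\delta$. A probability is \emph{negligible} if it is eventually below $e^{-CA}$ for every $C$, and $c$ denotes positive constants independent of $D$. Configurations are ordered site by site. Gibbs measures increase with the field and the boundary spins (FKG), and heat bath processes driven by the same clocks and random numbers preserve the order. We denote by $Z_m(a,b)$ and $\mu_m^{ab}$ the partition function and Gibbs measure of the $m-1$ slices between frozen slices $a$ and $b$. The sum of the spins in an interval $I$ of slices is $S_I$.

Our main equilibrium input is the theorem of Cerf and Pisztora \cite{cp}. Its hypotheses (slab percolation and uniqueness of the random cluster measure) hold for all $T<T_c$ \cite{bod}. Take $H=0$ and a segment with slices $0,\dots,\ell D$, where $\ell$ is fixed and each end is $-$ or free, and rescale it to $(0,\ell)\times\Omega$. The theorem states that the locally averaged magnetization obeys a large deviation principle in $L^1$ with speed $D^{d-1}$. The rate is finite only for profiles equal to $M_s$ on a set $E$ of finite perimeter and to $-M_s$ elsewhere. It equals the integral of the tension $\tau(\vec n)$ over the boundary of $E$, omitting the parts that lie on free surfaces.

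Let $\alpha(x)$ be the fraction of the cross section at $x$ covered by $E$, set to zero beyond a $-$ end. Convexity and lattice symmetry give $\tau(\vec n)\ge\tau|n_1|$. So the rate is at least $\tau|\Omega|$ times the total variation of $\alpha$. If $\alpha\le1-\varepsilon$ almost everywhere, the relative isoperimetric inequality in $\Omega$ also bounds the rate below by $c|E|$, with $c$ independent of $\ell$. If $\alpha\ge\varepsilon$ almost everywhere, the same holds for the complement of $E$. Hence, with $k\ge1$ ends equal to $-$, every set of sufficiently large volume costs at least $k(1-\varepsilon)\tau|\Omega|$. With two free ends the cost is at least $(1-2\varepsilon)\tau|\Omega|$ once both $E$ and its complement are large. Let $\mathcal U_\pm$ be the event that $|S_I\mp M_s|I|A|\le VDA$ for all intervals $I$. We conclude that there is $V=V(\varepsilon)$, independent of $\ell$, such that
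\begin{equation}\label{ldp}
\begin{gathered}
\mu^{--}(\mathcal U_-^c)\lesssim e^{-2\tau A},\qquad \mu^{0-}(\mathcal U_-^c)\lesssim e^{-\tau A},\\
\mu^{00}(\mathcal U_-^c\cap\mathcal U_+^c)\lesssim e^{-\tau A}.
\end{gathered}
\end{equation}

We also need a bound of volume order at $H=0$. Fix $\gamma>0$ and an interval with $|I|\ge D$. Freeze to $-$ all spins outside $I$ and all spins with a coordinate divisible by $B$. The resulting measure $\rho$ is a product over boxes and lies below the Gibbs measure with any boundary condition. For large $B=B(\gamma)$ and large $D$, its mean spin on $I$ is at least $-M_s-\gamma$. Let $f$ be a decreasing function of the spins in $I$ that changes by a bounded amount under a spin flip. The bounded differences inequality \cite{mcd} gives
\begin{equation}\label{vol}
\mathrm{Prob}\big(f>\langle f\rangle_\rho+\gamma|I|A\big)\le e^{-c|I|A},
\end{equation}
which is negligible. Taking $f=-S_I$ and using spin reversal, we see that $|S_I|>(M_s+2\gamma)|I|A$ has negligible probability.

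Next we collect some properties of $Z_m$ for $H\ge0$. For $a\le a'$, the ratio $Z_m(a',b)/Z_m(a,b)$ is the mean of an increasing function under $\mu_m^{ab}$, and so it increases with $b$. In particular,
\begin{equation}\label{minor}
Z_m(u,v)\ge Z_m(u,+)Z_m(+,v)/Z_m(+,+),
\end{equation}
and
\begin{equation}
q_m(a)=Z_m(a,-)/Z_m(a,+)
\end{equation}
decreases with $a$. Put $r_m=q_m(+)$. Both quantities decrease with $H$. Summing over the $k$th slice $\sigma_k$ gives
\begin{equation}\label{mean}
\mu^{++}_{k+m}\big[q_m(\sigma_k)\big]=r_{k+m},
\end{equation}
so $r_m$ increases with $m$.

For fixed $K$ and $H=0$, the quantity $-A^{-1}\ln r_K$ tends to a slab free energy $\tau_K$, which does not depend on the side walls, and $\tau_K$ decreases to $\tau$ \cite{mmr}. We set $\gamma=\varepsilon/(16\beta+8)$ and fix $K\ge B(\gamma)$ with $\tau_K<\tau+\varepsilon/8$. A field changes $\ln r_K$ by at most $2HKA$. Hence for large $D$
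\begin{equation}\label{rK}
\begin{aligned}
r_K&\gtrsim e^{-\tau A}&&(0\le H\le1/D),\\
r_{2K}/r_K&\le e^{\varepsilon A/4}&&(H=0).
\end{aligned}
\end{equation}
Finally, given a small $\delta$, we fix an integer $C_1>\max(8\beta V/\varepsilon,4V/\delta)$. We divide the pore into \emph{cells} of $w=C_1D$ slices, adding the remainder to the last cell.

We first prove (C), using the random cluster representation \cite{grim}. Consider a free segment with $\ell=2C_1$, which contains two adjacent cells. By Eq.~(\ref{ldp}) and Markov's inequality, the bonds are such that $\mathcal U_+\cup\mathcal U_-$ has conditional probability at least $1-\delta$, except with probability $\lesssim e^{-\tau A}$. Given the bonds, the magnetization of a cell is $\bar\sigma=\sum_i\pm s_i$ with independent signs, where $s_i$ is the fraction of the cell in cluster $i$. Thus $\sum s_i^2=M_s^2+O(\delta)$ and, as in Ref.~\cite{fkn},
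\begin{equation}
O(\delta)=\mathrm{Var}\,\bar\sigma^2\ge2\Big(\sum s_i^2\Big)\Big(\sum s_i^2-\max s_i^2\Big).
\end{equation}
So $\max s_i=M_s+O(\delta)$. This holds for each cell and for their union. Therefore one cluster fills at least a fraction $M_s-O(\delta)$ of both cells.

The latter event is increasing, so it is at least as likely when the segment is part of the pore. Two distinct clusters of this size in one cell would give $\bar\sigma\ge2M_s-O(\delta)$ with conditional probability at least $1/8$, so their occurrence is negligible by Eq.~(\ref{vol}). Since $\varepsilon$ is arbitrary, a union bound shows the following for every $\lambda<\tau$. With probability tending to one, a single cluster fills a fraction $M_s-O(\delta)$ of all cells, apart from possibly the last two. Together with Eq.~(\ref{vol}) this gives $\langle|M|\rangle\to M_s$. It also gives, for every $\delta>0$ and large $D$,
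\begin{equation}\label{lro}
\mathrm{Prob}(M\ge M_s-\delta/2)\ge1/5 .
\end{equation}

Now $r_m$, at $H=0$, is the probability that no cluster crosses $m$ layers with wired ends. Any stretch of $m$ layers therefore blocks all clusters with probability at least $r_m$, whatever the other bonds are. Correlations at distance $x$ are thus at most $2(1-r_K)^{x/K-1}$, and Eq.~(\ref{rK}) gives $\langle M^2\rangle\to0$ for $\lambda>\tau$. This proves (C). Moreover, a free pore of length $L'=\lceil e^{(\tau-\varepsilon)A}\rceil$ has a cluster spanning most of its length, so $(1-r_m)^{\lfloor L'/2m\rfloor}\ge1/2$. Since $r_m\le1$ and $r_m$ decreases with $H$, we obtain
\begin{equation}\label{rm}
r_m\lesssim m\,e^{-\tau A}\qquad(\text{all }m,\ H\ge0).
\end{equation}

To prove (A), we need a local criterion for the vapor phase. With $q_K$ and $r_K$ taken at $H=0$, define
\begin{equation}
\Psi(u)=-\ln[q_K(u)\,r_K]\ge0 ,
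\end{equation}
and call a slice configuration $u$ an \emph{anchor} if $\Psi(u)\le\varepsilon A$. As $z$ varies, the largest and smallest values of $Z_K(u,z)/Z_K(-,z)$ are attained at $z=+$ and $z=-$, and their ratio is $e^{\Psi(u)}$. Hence replacing a frozen anchor by a $-$ slice changes the probability of any event at distance $K$ or more by a factor between $e^{-\varepsilon A}$ and $e^{\varepsilon A}$.

Anchors are abundant in the vapor. Under $\rho$, each slice lies below the middle slice of $\mu_{2K}^{--}$, because $K\ge B$. Since $\Psi$ is increasing, Jensen's inequality gives
\begin{equation}
\langle\Psi\rangle_\rho\le\ln\mu^{--}_{2K}\big[e^{\Psi(\sigma_K)}\big]=\ln\frac{r_{2K}}{r_K}\le\frac{\varepsilon A}{4}.
\end{equation}
A spin flip changes $\Psi$ by at most $4\beta$, so $f=\sum_{x\in I}\Psi(\sigma_x)-2\beta S_I$ is decreasing. If $I$ contains at most one anchor, then $\sum_x\Psi(\sigma_x)\ge\varepsilon(|I|-1)A$. Up to a negligible event, Eq.~(\ref{vol}) then forces
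\begin{equation}\label{excess}
S_I+M_s|I|A\ge\varepsilon|I|A/4\beta .
\end{equation}

Let $I$ be the \emph{core} of a cell, consisting of its slices $K+1,\dots,w-K$. Let $\mathcal E$ be the increasing event that $I$ contains at most one anchor or that $S_I+M_s|I|A>VDA$. By the choice of $C_1$, Eq.~(\ref{excess}) implies the second alternative. So Eq.~(\ref{ldp}), with $\ell=5C_1$, yields
\begin{equation}\label{E}
\mu^{--}(\mathcal E)\lesssim e^{-2\tau A},\qquad \mu^{0-}(\mathcal E)\lesssim e^{-\tau A}.
\end{equation}
By monotonicity these bounds also hold in every shorter segment containing the cell.

Assume first that no end is $+$. Take $H=h/D$ with $h=\varepsilon/8C_1$, and let $\nu$ be the Gibbs measure of the pore conditioned on the event $\mathcal R$ that every cell contains an anchor. To estimate $\nu(\mathcal E)$ for a given cell, condition on the first anchor of the preceding cell, the last anchor of the following cell, and all spins beyond them. For an end cell, the end of the pore replaces one of these anchors. The only remaining constraint is that the given cell contain an anchor, and this is implied by $\mathcal E^c$.

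At most $4w$ slices remain, so removing the field changes probabilities by at most a factor $e^{\varepsilon A}$. We may then replace both anchors by $-$ slices. This gives $\nu(\mathcal E)\lesssim\mu^{--}(\mathcal E)/\mu^{--}(\mathcal E^c)\lesssim e^{-2\tau A}$. For a cell at a free end it gives $\nu(\mathcal E)\lesssim e^{-\tau A}$.

Now start the dynamics from $\nu$ and suppress all flips that would leave $\mathcal R$. This process is stationary, and it agrees with the true one until the first suppressed flip. Such a flip can occur only in a cell with a single anchor, where $\mathcal E$ holds. If the pore has $n_f$ free ends, the probability of a suppressed flip before time $t$ is therefore
\begin{equation}\label{exit}
\lesssim t\,\big(Le^{-2\tau A}+n_f\,e^{-\tau A}\big).
\end{equation}
The process in (A) lies below the true process started from $\nu$. Whenever the bound (\ref{exit}) tends to zero, each core thus has magnetization at most $-M_s+\delta/2$ with probability tending to one, uniformly in times up to $t$. The cores fill all but a vanishing part of the pore. For small $\varepsilon$ this proves (A) when $\kappa=2$ and $\theta<2\tau-\lambda$.

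It remains to treat $\theta<\tau$. Influence travels along chains of neighboring sites that are updated in order. The probability that a chain of $k$ steps reaches a given cell within time $t$ is at most $2wA(2dt)^k/k!$, which is negligible for $k\ge6dt$. To study one cell, we may therefore cut a longer pore down to length $O(t)$, making the new ends free. The bound (\ref{exit}) becomes $t^2e^{-2\tau A}+te^{-\tau A}$, which tends to zero. This covers $\kappa\ge1$. It also covers $\kappa=0$ with $\theta<\lambda$, because all but a vanishing fraction of the cells are then out of reach of the ends. The proof of (A) is complete.

For (B) we take $\varepsilon<\frac12\min(\lambda,\tau)$ and set
\begin{equation}
n=\lceil e^{\varepsilon A}\rceil,\qquad H=n^{-1/2},\qquad\eta=\varepsilon/2 .
\end{equation}
By monotonicity it suffices to treat this constant field, starting from all spins $-$. All partition functions now include $H$. The key estimate concerns the relaxation time (inverse spectral gap) of $\mu=\mu_m^{ab}$. For $2K\le m\le3n$ and any $b$, we claim that
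\begin{equation}\label{gap}
t_{\rm rel}\lesssim e^{\tau A}Q(a),\qquad Q(a)=\max_{K\le k\le3n}q_k(a).
\end{equation}

We use the path method \cite{js}, with moves that carry an equilibrated interface along the pore. Draw $\sigma$ from $\mu$ and, independently, $\sigma'$ from $\mu_m^{a+}$. For $0\le j\le m-K$, let $\sigma^{(j)}$ agree with $\sigma'$ on the slices up to $j$ and with $\sigma$ on the slices from $j+K$ on. The slices in between are drawn from their conditional Gibbs measure. We may take $\sigma^{(0)}=\sigma$, while $\sigma^{(m-K)}$ is independent of $\sigma$. With $u=\sigma'_j$ and $v=\sigma_{j+K}$, the law of $\sigma^{(j)}$ has the following density with respect to $\mu$:
\begin{align}
\phi_j&=\frac{Z_{m-j}(u,+)\,Z_{j+K}(a,v)}{Z_m(a,+)\,Z_K(u,v)}\nonumber\\
&\le\frac{Z_{m-j}(u,+)}{Z_K(u,+)}\,\frac{Z_{j+K}(a,v)}{Z_K(+,v)}\,\frac{Z_K(+,+)}{Z_m(a,+)} .
\end{align}
The inequality is Eq.~(\ref{minor}).

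The first factor is a positive combination of ratios $Z_K(u,z)/Z_K(u,+)$, so it is largest at $u=-$. Likewise the second is largest at $v=-$. Inserting Eq.~(\ref{minor}) between slices $j$ and $j+K$ also gives $Z_m(a,+)\ge Z_{j+K}(a,+)Z_{m-j}(+,+)/Z_K(+,+)$. Hence, by Eqs.~(\ref{rK}) and (\ref{rm}),
\begin{equation}
\phi_j\le\frac{r_{m-j}\,q_{j+K}(a)}{r_K^2}\lesssim e^{\tau A}Q(a).
\end{equation}

Successive configurations differ only in the slab $B_j$ of slices $j+1,\dots,j+K$. For any function $f$, its conditional mean given the exterior of $B_j$ is the same for both. Subtracting this mean and using the Cauchy-Schwarz inequality, we find
\begin{align}
\mathrm{Var}_\mu f&\le\big\langle[f(\sigma^{(0)})-f(\sigma^{(m-K)})]^2\big\rangle\nonumber\\
&\le4m\,\big(\max_j\|\phi_j\|_\infty\big)\sum_j\mu[\mathrm{Var}_{B_j}f].
\end{align}
A slab can be swept out transversally with cuts of $O(KD^{d-2})$ bonds. Its relaxation time is therefore at most $\exp(cKD^{d-2})=e^{o(A)}$, for any boundary condition \cite{js}. Each spin belongs to at most $K$ slabs, so the sum is at most $Ke^{o(A)}$ times the Dirichlet form of $f$. This proves Eq.~(\ref{gap}).

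Every configuration has probability at least $e^{-cnA}$. After a time $cnA\,t_{\rm rel}$, with $c$ large, the highest and lowest initial states have thus coalesced up to a negligible event, and with them all others. We apply this to three kinds of boundary. For $a=+$, Eq.~(\ref{rm}) gives $Q\lesssim e^{-\tau A}$. The same holds if $a$ is a \emph{seed}, by which we mean $Q(a)\le6n\,r_{4n}$. In both cases coalescence occurs within a time $t_1\lesssim1$. We choose $t_1$ so that a slab of $2K$ slices also coalesces within this time. For a free end, $q_k(0)\le1$, and the coalescence time is $\lesssim e^{\tau A}$.

The field is exponentially small, but it selects the liquid on the scale $n$. Consider $n$ consecutive slices. Changing their boundary condition changes probabilities by at most a factor $e^{4\beta A}$. Reweighting Eq.~(\ref{lro}) by the field gives, for any boundary condition,
\begin{equation}\label{liq}
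\mathrm{Prob}\big(S_I<(M_s-\delta)nA\big)\le5e^{4\beta A-\delta HnA/2},
\end{equation}
which is negligible.

The field also screens the boundaries. Put $m=\lceil n^{3/4}\rceil$. The convex functions $\ln Z_m(\pm,\pm)$ of the field differ from $\ln Z_m(0,0)$ by at most $2\beta A$. By the GHS inequality \cite{ghs}, the second derivative of the latter is at most $2mA/H$ at fields above $H/2$. Difference quotients with step $(H/m)^{1/2}$ now show that the mean total spins under $\mu_m^{++}$ and $\mu_m^{--}$ differ by at most $cA(m/H)^{1/2}$. On some slice the difference is thus at most $cAn^{-1/8}$, which tends to zero.

By monotonicity, for any two ordered boundary conditions, a slice at distance $m$ or more from the boundaries agrees with probability at least $3/4$ in any ordered coupling. Now reveal two ordered samples of $\mu_{2n}^{++}$ and $\mu_{2n}^{--}$ from both ends inward, in steps of $m$ slices. At each step both new slices agree with probability at least $1/2$, and then the interiors can be taken equal. There are of order $n^{1/4}$ steps. So the mean spins of the middle slice differ by a negligible amount, and this slice agrees up to a negligible event in \emph{every} ordered coupling.

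We can now follow the growth of the liquid. Let $W_k$ be the window of slices strictly between $(k-1)n$ and $(k+1)n$. Let $X_k^+$ and $X_k^-$ be the stationary processes in $W_k$ with $+$ and $-$ boundaries. They are constructed from the infinite past, with the same clocks and random numbers as the true process $X$. We consider exponentially many windows and exponentially long times, which involve only exponentially many updates. Up to a negligible event, therefore, at all these times $X_k^+=X_k^-$ on slice $kn$, and $X_k^-$ has magnetization at least $M_s-\delta$ on $I_k=[kn,(k+1)n)$.

Assume that $X\le X_k^+$ initially in every window; this order persists. Call $W_k$ \emph{filled} when also $X\ge X_k^-$ in it. A filled window stays filled. We claim that if $W_k$ is filled at time $s$, its neighbors are filled at time $s+t_1$. To see this, let $Y$ evolve between a $+$ slice at $(k-1)n$ and a $-$ slice at $(k+2)n$. At time $s$, let it equal $X_k^+$ up to slice $kn$ and $X$ beyond. In $W_k$, both $X$ and $Y$ remain between $X_k^-$ and $X_k^+$, so they always agree on slice $kn$. Consequently $X\ge Y$ beyond that slice. By time $s+t_1$, $Y$ has coalesced with its stationary version, which lies above $X_{k+1}^-$. The other neighbor is treated by reflection. Thus the filled region advances by $n$ slices in each time $t_1$.

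If $\kappa\le1$, place a $+$ end or, failing that, a free end at slice $0$. In $W_1$, the process $X$ lies above the process with this end and a $-$ slice at $2n$, whose stationary version lies above $X_1^-$. So $W_1$ is filled after a time $\lesssim e^{\kappa\tau A}$, and all windows are filled after a further time $\lesssim L$. This proves (B) for $\kappa\le1$ and $\lambda<\tau$. In all remaining cases $\Gamma_\kappa=\Gamma_2$, and we must consider nucleation in the interior.

Fix a target $I_k$ and a run of $2N$ consecutive windows containing $W_k$, with $N=\lfloor\min(L,e^{\tau A})/4n\rfloor$. Let $W$ be a window of the run. Suppose that we start from its stationary $-$ boundary state, with $-$ spins elsewhere. Then $W$ is filled, and the initial state lies below all the $X^+_j$. Hence $I_k$ has magnetization at least $M_s-\delta$ at all times from $2Nt_1$ to $e^{(2\tau+1)A}$, except with a negligible probability $p$. Let $\mathcal S$ be the set of initial configurations in $W$, again with $-$ spins elsewhere, for which this failure probability is at most $\sqrt p$. It is an increasing set, and $\mu_{2n}^{--}(\mathcal S^c)\le\sqrt p$. Each configuration of the middle slice has probability at least $e^{-cA}$. So $\mathcal S^c$ remains negligible when this slice is conditioned to have any given value.

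We claim that the process in $W$, with $-$ boundaries and started from all spins $-$, lies in $\mathcal S$ at time $2t_1$ with probability $\gtrsim e^{-2\tau A}$. By the censoring inequality \cite{pw}, omitting updates according to a fixed schedule can only lower this probability. During the first time $t_1$ we update only the $2K-1$ central slices. Up to a negligible error, the middle slice $u$ then has the law
\begin{equation}
\mu_{2K}^{--}(\sigma_K=u)\ge r_K^2\,\mu_{2K}^{++}(\sigma_K=u).
\end{equation}
Here we used $Z_K(u,-)\ge r_KZ_K(u,+)$ and $Z_{2K}(-,-)\le Z_{2K}(+,+)$.

For $K\le m\le3n$, the slice $\sigma_K$ is higher under $\mu^{++}_{2K}$ than under $\mu^{++}_{K+m}$. So Eq.~(\ref{mean}) gives $\mu_{2K}^{++}[q_m(\sigma_K)]\le r_{4n}$. By Markov's inequality and a union bound over $m$, $\sigma_K$ is a seed with $\mu^{++}_{2K}$ probability at least $1/2$. Thus $u$ is a seed with probability $\gtrsim e^{-2\tau A}$. During the second time $t_1$ we update everything except the middle slice. If this slice is a seed, both halves of $W$ equilibrate, and the result lies in $\mathcal S$ up to a negligible event. This proves the claim.

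The run contains $N$ disjoint windows. In each of them we restart this experiment after every time $2t_1$. The trials are independent and all lie below $X$. With probability tending to one, a trial succeeds within a time $\lesssim e^{2\tau A}/N\lesssim e^{\Gamma_2A}$. By the Markov property and monotonicity, $I_k$ then has magnetization at least $M_s-\delta$ after a further time $2Nt_1\lesssim e^{\Gamma_2A}$. For small $\varepsilon$ the total time is less than $t$, and we apply the argument to the final part of the time interval in (B). The intervals $I_k$ cover all but a vanishing part of the pore, and $\delta$ is arbitrary and does not affect $\eta$. This completes the proof of (B).

In summary, we have determined where hysteresis vanishes in a wide Ising pore, for all temperatures below $T_c$. The equilibrium transition at $T_0$ compares the cost of a domain wall with $\ln L$, whereas the closing of the loop also involves $\ln t$. With free ends, $T_h$ does not depend on the pore length to leading order. With periodic ends, or when a pore open to the vapor at both ends is filled, the threshold for $F$ grows with $\ln L$ at half the rate found for $T_0$, and it saturates at $L\simeq t$. The results hold to leading order in $A$, for neutral side walls and nonconserved dynamics. They do not cover wall fields, mass transport along the pore, or the two-dimensional strips and colloid-polymer mixtures simulated in Ref.~\cite{wilms}. Equation~(\ref{main}) could be tested by varying the sweep rate at fixed geometry, which should move $T_h$ to either side of $T_0$.

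\end{document}
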